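\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mydef}{Definition}
\newtheorem{mythm}{Theorem}
\newtheorem{mypro}{Proposition}
\newtheorem{mylem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Motion Groups Do Not Determine TQFTs]{Representations of Motion Groups of Links Do Not Determine $(3+1)$-TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistics of closed strings in a $(3+1)$-dimensional topological phase is encoded by representations of motion groups of links. It has been proposed that this statistics, together with the action of mapping class groups on ground states, characterizes the phase. In this paper, we show that it does not. For every prime $p\geq5$, we construct arbitrarily large families of twisted Dijkgraaf-Witten TQFTs with a common gauge $p$-group that are pairwise distinguished by closed $4$-manifolds. The members of a family have the same dimension reduction and the same label set. They give isomorphic representations of the motion group of every labeled link in $\mathbb{S}^3$, and of the mapping class group of every closed oriented $3$-manifold. The twists are quadruple cup products, and the main step is to deduce from geometrization that they vanish on all mapping tori of $3$-manifolds with empty or toral boundary.
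\end{abstract}

\maketitle

\section{Introduction}

A topological phase of matter is probed by moving its excitations and by deforming the space on which it lives. In three spatial dimensions the excitations include loops. Their statistics is a system of representations of the motion groups of links \cite{goldsmith}, and the deformations give representations of the mapping class groups of $3$-manifolds. Both come from the $(3+1)$-topological quantum field theory (TQFT) of the phase. Qiu and Wang \cite{qiuwang} study these representations for Dijkgraaf-Witten (DW) TQFTs, with the aim of recovering them from $(2+1)$-TQFTs by dimension reduction. Twisted DW theories \cite{dw} are the basic case, since they describe all bosonic $(3+1)$-topological orders whose point particles are bosons \cite{lkw,jf}.

The question behind such computations is whether the representations determine the theory. Wen proposed that a topological order is characterized by the Berry holonomies of its ground states \cite{wen}, and Kong and Wen formulated this in all dimensions \cite{kongwen}. In dimension $3+1$, three-loop braiding and the representation of $SL(3,\Z)$ were introduced as invariants for this purpose \cite{levin14,jmr,moradi,wangwen}. Wang and Levin showed that braiding invariants distinguish the DW theories with a given abelian gauge group \cite{levin15}. In dimension $2+1$, the representation of $SL(2,\Z)$ is not a complete invariant \cite{ms}. There the examples of \cite{ms} are separated by going on to further links \cite{bdgrtw}, or to surfaces of higher genus \cite{wenwen}.

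We prove that in dimension $3+1$ no choice of further links or $3$-manifolds suffices. For each prime $p\geq5$ and each $d\geq28$, we define a group $G$ of order $p^{3d-3}$ and a family of $4$-cocycles $\omega_A$ on it. Our main result, Thm.~\ref{main}, says that multiplying any DW twist $\omega$ of $G$ by $\omega_A$ changes none of the following:
\begin{itemize}
\item the dimension reduction and the label set of loop excitations;
\item the representation of the mapping class group of any closed oriented $3$-manifold;
\item the representation of the motion group of any framed link in any such manifold, with arbitrary labels and any number of point particles.
\end{itemize}
Nevertheless the theories are different. Already for $d=28$ there is a nontrivially twisted theory with the statistics of the untwisted one. For $d\geq31$, each DW theory with gauge group $G$ shares its statistics with a family having at least $p^{d(d^2-1)(d-30)/24}$ distinct partition functions.

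The reason is a rigidity of three-dimensional topology. The representations above see a twist only through its values on mapping tori of $3$-manifolds. By geometrization, such a mapping torus is bordant to one built from pieces that are fibered by circles, and each circle fiber commutes with almost all of the fundamental group of its piece. We choose $G$ with so few commuting pairs that $\omega_A$ is forced to vanish on every piece. This is Thm.~\ref{vanishing}. A dimension count shows that $\omega_A$ can still be nontrivial on $G$.

Several ingredients have precedents. Groups of nilpotency class two with few commuting pairs were used by Bogomolov \cite{bogomolov} to produce classes in $H^2$ that vanish on all abelian subgroups, and Peyre \cite{peyre} gave an analogue in degree three. Bogomolov's classes yield symmetries of $(2+1)$-DW theories that are invisible on the torus \cite{davydov,kb}. Bucher and Neofytidis \cite{bn} used geometrization to show that mapping tori of $3$-manifolds have zero simplicial volume, and Thm.~\ref{vanishing} is a counterpart for torsion classes. Prop.~\ref{partition} is a special case of a theorem of Reutter and Schommer-Pries \cite{rsp}. To our knowledge, inequivalent DW theories with the same representations for all links and all closed $3$-manifolds were not known before.

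The paper is organized as follows. In Sec.~\ref{basic}, we describe twisted DW TQFTs by colorings and reduce the comparison of their representations to a statement about mapping tori. In Sec.~\ref{groups}, we construct the groups and the cocycles. Sec.~\ref{tori} contains the vanishing theorem. In the last Sec.~\ref{motion}, we put these together.

\subsection{Notations}

The following conventions hold throughout.

1. Manifolds are smooth and compact. The $3$-manifolds $Y$ and $4$-manifolds $X$ on which the TQFTs are evaluated are oriented, and their diffeomorphisms preserve orientation. Chains are singular chains, and $z\times z'$ is the shuffle product.

2. The mapping torus of $f:Y\to Y$ is $Y_f=Y\times I/((y,1)\sim(f(y),0))$.

3. $C(g)$ is the centralizer of $g$ in a finite group $G$. We identify $H^4(G;U(1))$ with $\Hom(H_4(G;\Z),U(1))$.

4. $p\geq5$ is a prime and $E=\F_p^d$.

5. A class $x\in H^1(S;E)$ on a connected space $S$ is a homomorphism $\pi_1(S)\to E$. The \emph{rank} of $x$ on $S$ is the dimension of its image.

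\section{Twisted DW TQFTs, Dimension Reduction, and Motion Groups}\label{basic}

In this section, $G$ is any finite group and $\omega:G^4\to U(1)$ is a cocycle. We recall the associated TQFT $(Z_\omega,V_\omega)$ in the form given by Freed and Quinn \cite{fq,freed}.

\subsection{Colorings and partition functions}

\begin{mydef}
A coloring $c$ of a space $S$ is a functor from the fundamental groupoid of $S$ to $G$. A gauge transformation is an arbitrary function $k:S\to G$. It acts on the color of a path $e$ by $c^k(e)=k(e(0))^{-1}c(e)k(e(1))$.
\end{mydef}

A singular $4$-simplex $\sigma$ has four consecutive edges $\sigma_{01},\sigma_{12},\sigma_{23},\sigma_{34}$. Put
\[
\omega(c,\sigma)=\omega\big(c(\sigma_{01}),c(\sigma_{12}),c(\sigma_{23}),c(\sigma_{34})\big),
\]
and extend multiplicatively to $4$-chains. The value on a boundary is $1$.

Gauge transformations $k_1,\dots,k_r$ define a coloring of $S\times\Delta^r$. It is the pullback of $c$, transformed by the function that equals $k_1\cdots k_i$ over the $i$-th vertex of $\Delta^r$ and $1$ elsewhere. For a $(4-r)$-chain $z$ in $S$, let $\omega(c;k_1,\dots,k_r;z)$ be the value of $\omega$ on $z\times\Delta^r$ for this coloring.

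The partition function of a closed connected $4$-manifold is
\[
Z_\omega(X)=\frac1{|G|}\sum_{\rho:\pi_1(X)\to G}\omega(\rho_*[X]).
\]

\begin{mypro}\label{partition}
If $Z_\omega(X)=Z_{\omega'}(X)$ for all closed connected $X$, then $[\omega]$ and $[\omega']$ lie in the same orbit of $\Aut(G)$.
\end{mypro}

\begin{proof}
Let $H$ be a finite group and $a\in H_4(H;\Z)$. By Thom's theorem, $a$ is represented by a closed $4$-manifold. After connected sums and surgeries on circles, this manifold is connected with fundamental group $H$. Hence the sum of $\omega(\rho_*a)$ over all $\rho:H\to G$ is unchanged when $\omega$ is replaced by $\omega'$. Grouping the terms by $\ker\rho$ and using induction on $|H|$, the same holds for the sum over injective $\rho$. For $H=G$ this says
\[
\sum_{\alpha\in\Aut(G)}\alpha^*[\omega]=\sum_{\alpha\in\Aut(G)}\alpha^*[\omega']
\]
as functions on $H_4(G;\Z)$. The claim follows from the linear independence of characters.
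\end{proof}

\subsection{Dimension reduction and label sets}

The reduction of $(Z_\omega,V_\omega)$ on a circle is the direct sum, over the conjugacy classes $[g]$, of the $(2+1)$-DW theories of the groups $C(g)$ twisted by the cocycles
\begin{equation}\label{transgression}
\omega_g(a,b,c)=\frac{\omega(g,a,b,c)\,\omega(a,b,g,c)}{\omega(a,g,b,c)\,\omega(a,b,c,g)};
\end{equation}
see \cite{wangwen,mw}.

Let $m,l$ be the standard loops at the origin of $T^2=\mathbb{R}^2/\Z^2$. Let $\tau$ be the fundamental cycle given by the difference of the two affine triangles with consecutive edges $(m,l)$ and $(l,m)$. A coloring $c$ of $T^2$ gives a commuting pair $(g,h)=(c(m),c(l))$. The number
\[
\theta_\omega(g,h;k_1,k_2)=\omega(c;k_1,k_2;\tau)
\]
depends only on this pair and on the values of $k_1,k_2$ at the origin. It is a $2$-cocycle on the groupoid of commuting pairs and conjugations.

A \emph{label} of a loop is an irreducible $\theta_\omega^{-1}$-twisted representation of this groupoid. When $\theta_\omega=1$, it is a conjugacy class of commuting pairs with an irreducible representation of their centralizer, as in \cite{qiuwang}. A label of a point particle is an irreducible representation of $G$.

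\subsection{Vector spaces}

Let $Y$ be a connected $3$-manifold whose boundary is a possibly empty union of tori $T_i$, each with an orientation preserving parameterization by $T^2$. Let $\tau_i$ be the image of $\tau$ in $T_i$. We also allow finitely many marked points in the interior of $Y$. Denote by $\Diff(Y)$ the group of diffeomorphisms that permute the marked points and the tori and respect the parameterizations.

A \emph{fundamental chain} is a $3$-chain $z$ that represents $[Y,\partial Y]$ and has $\partial z=\sum_i\tau_i$. Two fundamental chains satisfy $z'-z=\partial w$ for some $4$-chain $w$, because $H_3(\partial Y)=0$. The number $\omega(c,w)$ does not depend on $w$, because $H_4(Y)=0$. For a coloring $c$ of $Y$, let $L_\omega(c)$ be the line spanned by symbols $[z]$ subject to
\[
[z']=\omega(c,w)[z].
\]
A gauge transformation $k$ and a diffeomorphism $f\in\Diff(Y)$ act by
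\begin{align*}
U_k&:L_\omega(c)\to L_\omega(c^k), & [z]&\mapsto\omega(c;k;z)[z],\\
U_f&:L_\omega(c)\to L_\omega(f_*c), & [z]&\mapsto[f_*z].
\end{align*}
Evaluating $\omega$ on $\partial(w\times I)$ shows that $U_k$ is well defined. Evaluating it on $\partial(z\times\Delta^2)$ gives
\begin{equation}\label{compose}
U_{k_2}U_{k_1}=\prod_i\theta_\omega(c|_{T_i};k_1,k_2)\,U_{k_1k_2}.
\end{equation}

\begin{mydef}
Let $\ell$ assign labels $\alpha_i$ to the tori and labels $\beta_j$ to the marked points. Then $V_\omega(Y;\ell)$ is the space of gauge invariant sections
\[
c\longmapsto s(c)\in L_\omega(c)\otimes\bigotimes_i\alpha_i(c|_{T_i})\otimes\bigotimes_j\beta_j .
\]
\end{mydef}

Each $f\in\Diff(Y)$ induces an isomorphism $V_\omega(Y;\ell)\to V_\omega(Y;f_*\ell)$, which depends only on its isotopy class. For closed $Y$ without marked points, this is the representation of the mapping class group.

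\subsection{Motion groups}

Let $Y$ be the exterior of a framed oriented link $L$ in a closed $3$-manifold, and choose a base point on each component. A motion that brings the parameterized neighborhood of $L$ back to itself ends at an element of $\Diff(Y)$. The representations of the motion group are obtained by pulling back the action above. For a link in $\mathbb{S}^3$ with its Seifert framing, every motion of the oriented link is equivalent to one of this kind. So all representations of motion groups are determined by the action of $\Diff(Y)$ on the spaces $V_\omega(Y;\ell)$.

Suppose that $f\in\Diff(Y)$ and $k$ satisfy $(f_*c)^k=c$. The coloring of $Y\times I$ defined by $f_*c$ and $k$ then descends to a coloring $\tilde c$ of $Y_f$. Choose a fundamental chain $z$ and a chain $w$ with $\partial w=f_*z-z$. The image $\zeta$ of $f_*z\times I+w\times\{1\}$ in $Y_f$ represents $\pm[Y_f,\partial Y_f]$. Its boundary is the image of $\sum_i\tau_i\times I$.

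\begin{mylem}\label{holonomy}
Let $\eta$ be a cocycle with $\theta_\eta=1$, and suppose that $\eta(\tilde c,\zeta)=1$ for all $(c,f,k)$ as above. Then for every cocycle $\omega$ there are isomorphisms
\[
V_\omega(Y;\ell)\cong V_{\omega\eta}(Y;\ell),
\]
one for each labeling $\ell$, that commute with the action of $\Diff(Y)$.
\end{mylem}

\begin{proof}
By \eqref{compose}, the semidirect product of the gauge group and $\Diff(Y)$ acts on the family of lines $L_\eta(c)$. An element $U_kU_f$ that fixes $c$ acts on $L_\eta(c)$ by
\[
\eta(f_*c;k;f_*z)\,\eta(c,w)=\eta(\tilde c,\zeta)=1.
\]
So a nonzero vector chosen over one coloring in each orbit extends to a nowhere vanishing invariant section $\epsilon$ of $L_\eta$. Since $\theta_{\omega\eta}=\theta_\omega$, the two theories have the same labels. Since $L_{\omega\eta}=L_\omega\otimes L_\eta$ equivariantly, $s\mapsto s\otimes\epsilon$ is the required isomorphism.
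\end{proof}

\section{Gauge groups with few commuting pairs}\label{groups}

In this section, we construct the gauge groups and the twists. We show that the twists are nontrivial, although they do not affect the dimension reduction or the label set.

\subsection{The groups}

Let $e_1,\dots,e_d$ be a basis of $\Z^d$ and $b_3,\dots,b_{2d-1}$ a basis of $\Z^{2d-3}$. Define an alternating bilinear map by
\[
\kappa(e_i,e_j)=b_{i+j}\qquad(i<j).
\]

\begin{mydef}
The group $\Gamma_d$ is the set $\Z^d\times\Z^{2d-3}$ with the product
\[
(u,z)(v,w)=(u+v,\,z+w+\kappa(u,v)).
\]
The group $G=G_{p,d}$ is its reduction modulo $p$. We write $g\mapsto\bar g$ for the projection $G\to E=\F_p^d$.
\end{mydef}

The commutator of $(u,z)$ and $(v,w)$ is $(0,2\kappa(u,v))$. Thus $G$ has order $p^{3d-3}$ and is generated by $d$ elements. From now on $G$ denotes this group.

\begin{mylem}\label{commute}
If $g,h\in G$ commute, then $\bar g$ and $\bar h$ are linearly dependent.
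\end{mylem}

\begin{proof}
We show that $\kappa(u,v)\neq0$ for independent $u,v\in E$. A change of basis in their span multiplies $\kappa(u,v)$ by a nonzero scalar. So we may assume that the first nonzero coordinates of $u$ and $v$ are in positions $i<j$. The coefficient of $b_{i+j}$ in $\kappa(u,v)$ is the sum of $u_rv_s-u_sv_r$ over $r<s$ with $r+s=i+j$. Its only nonzero term is $u_iv_j$.
\end{proof}

A homomorphism $\rho:\pi_1(S)\to G$ gives a class $x=\bar\rho\in H^1(S;E)$. We use Lemma~\ref{commute} through two consequences.

\begin{mylem}\label{rank}
Let $S$ be connected and $x=\bar\rho$.
\begin{enumerate}
\item If $S$ is a torus, then $x$ has rank at most $1$. If $S$ is a torus bundle over a circle, then $x$ has rank at most $2$.
\item Suppose the centralizer of $h\in\pi_1(S)$ has index at most $2$. Then $x(h)=0$, or $x$ has rank $1$.
\end{enumerate}
\end{mylem}

\begin{proof}
Part (1) follows from Lemma~\ref{commute}, applied to the fiber in the second case. In (2), if $x(h)\neq0$ then the centralizer of $h$ maps into the line spanned by $x(h)$. Since $p$ is odd, a subgroup of index $2$ has the same image in $E$ as the whole group.
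\end{proof}

\subsection{The cocycles}

For an alternating $4$-linear form $A$ on $E$, set
\[
\omega_A(g_1,g_2,g_3,g_4)=\exp\Big(\frac{2\pi i}{p}A(\bar g_1,\bar g_2,\bar g_3,\bar g_4)\Big).
\]
This is a cocycle because $A$ is multilinear.

\begin{mypro}\label{trivial}
We have $(\omega_A)_g=1$ for all $g\in G$, and $\theta_{\omega_A}=1$.
\end{mypro}

\begin{proof}
Each factor in \eqref{transgression} has as arguments $g$ and three elements commuting with $g$. Each simplex of $\tau\times\Delta^2$ has two of its consecutive edges colored by conjugates of the commuting elements $c(m)$ and $c(l)$. In both cases two arguments of $A$ are dependent by Lemma~\ref{commute}.
\end{proof}

\begin{mypro}\label{nontrivial}
The cocycles $\omega_A$ represent at least $p^{r(d)}$ distinct classes in $H^4(G;U(1))$, where
\[
r(d)=\binom d4-(2d-3)\binom d2=\frac1{12}\binom d2(d^2-29d+42).
\]
This number is positive for $d\geq28$.
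\end{mypro}

\begin{proof}
The homology spectral sequence of the central extension $\Z^{2d-3}\to\Gamma_d\to\Z^d$ has
\[
\mathcal{E}^2_{a,b}=\Lambda^a\Z^d\otimes\Lambda^b\Z^{2d-3}.
\]
Let $C$ be the kernel of $d_2:\mathcal{E}^2_{4,0}\to\mathcal{E}^2_{2,1}$. The target is free of rank $(2d-3)\binom d2$. So $C$ is a direct summand of $\Lambda^4\Z^d$ of rank at least $r(d)$.

The endomorphism $(u,z)\mapsto(2u,4z)$ of $\Gamma_d$ acts on $\mathcal{E}^k_{a,b}$ by $2^{a+2b}$ and commutes with the differentials. It acts by $16$ in bidegree $(4,0)$. It acts by $32$ and $64$ in bidegrees $(1,2)$ and $(0,3)$, which are the targets of $d_3$ and $d_4$. Hence $16d_3=0$ and $48d_4=0$ in bidegree $(4,0)$, and $768\,C$ lies in the image of $H_4(\Gamma_d;\Z)\to\Lambda^4\Z^d$.

The class $e_{i_1}\wedge\dots\wedge e_{i_4}$ is represented by the signed sum of the $24$ simplices $[e_{i_{\sigma(1)}}|\cdots|e_{i_{\sigma(4)}}]$. So $\omega_A$ takes the value $\exp(2\pi i\cdot24A(a)/p)$ on a class of $H_4(\Gamma_d;\Z)$ that maps to $a\in\Lambda^4\Z^d$. Since $p\geq5$, the numbers $24$ and $768$ are units modulo $p$. If $[\omega_A]$ is trivial on $G$, then it is trivial on $\Gamma_d$, and therefore $A$ vanishes on $C/pC\subset\Lambda^4E$. Thus the kernel of the homomorphism $A\mapsto[\omega_A]$ has codimension at least $r(d)$.
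\end{proof}

\section{Quadruple cup products on mapping tori}\label{tori}

In this section, we fix $A$ and show that it vanishes on mapping tori. As we need to cut them into pieces, we first define a relative form of the quadruple cup product.

\subsection{The relative class}

An $E$-valued singular $1$-cocycle $\xi$ on a space $S$ defines an $\F_p$-valued $4$-cocycle
\[
A_\xi(\sigma)=A\big(\xi(\sigma_{01}),\xi(\sigma_{12}),\xi(\sigma_{23}),\xi(\sigma_{34})\big).
\]
It vanishes identically wherever $\xi$ takes values in a subspace of dimension at most $3$.

\begin{mydef}
Let $(S,K)$ be a CW pair and $x\in H^1(S;E)$. We call $K$ thin if $x$ has rank at most $2$ on each component of $K$. A cocycle $\xi$ representing $x$ is adapted if, on each component of $K$, it takes values in a subspace of dimension at most $2$.
\end{mydef}

\begin{mylem}\label{relative}
Suppose $K$ is thin. Then adapted cocycles exist, and the class
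\[
A(x)=[A_\xi]\in H^4(S,K;\F_p)
\]
is independent of the adapted cocycle $\xi$. It is natural for maps of pairs. It is zero if $S$ is connected and $x$ has rank at most $3$ on $S$.
\end{mylem}

\begin{proof}
Let $U_j$ be the image of $x$ on the component $K_j$. The restriction of $x$ to $K_j$ has a representative with values in $U_j$. Subtracting a coboundary from any representative of $x$, we get a cocycle $\xi_0$ with values in $U_j$ on each $K_j$.

Let $\xi=\xi_0+\delta b$ be another adapted cocycle, with values in $U_j'\supset U_j$ on $K_j$. Then $b$ takes values in a single coset $v_j+U_j'$ on $K_j$. Let $\tilde b$ be the $0$-cochain on $S\times I$ that equals $b$ on $S\times\{1\}$ and $0$ elsewhere, and put
\begin{equation}\label{homotopy}
\tilde\xi=\mathrm{pr}^*\xi_0+\delta\tilde b .
\end{equation}
On $K_j\times I$ this cocycle takes values in $U_j'+\F_pv_j$, which has dimension at most $3$. So $A_{\tilde\xi}$ is a relative cocycle on $(S\times I,K\times I)$. It restricts to $A_{\xi_0}$ and $A_\xi$ at the two ends, so their classes agree.

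Naturality holds because adapted cocycles pull back to adapted cocycles. For the last claim, carry out the construction of $\xi_0$ with coefficients in the image of $x$.
\end{proof}

Let $Y$ be a $3$-manifold with empty or toral boundary, and $f$ any diffeomorphism of $Y$. Let $x=\bar\rho$ for a homomorphism $\rho:\pi_1(Y_f)\to G$. By Lemma~\ref{rank}(1), $\partial Y_f$ is thin, so we can define
\[
a(Y,f)=\langle A(x),[Y_f,\partial Y_f]\rangle\in\F_p .
\]
The homomorphism $\rho$ is left out of the notation, and on a piece of $Y_f$ we always use its restriction. An isotopy of $f$ identifies the mapping tori and preserves $a(Y,f)$. If $Y$ is disconnected, then $a(Y,f)$ is a sum over the orbits of components, each taken with its first return map.

\subsection{Cutting and collapsing}

\begin{mylem}\label{cut}
Let $\mathcal{T}$ be an $f$-invariant union of disjoint tori in the interior of $Y$. Then
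\[
a(Y,f)=\sum_N a(N,\varphi),
\]
where $N$ runs over representatives of the orbits of components of $Y$ cut along $\mathcal{T}$, and $\varphi$ is the first return map of $N$.
\end{mylem}

\begin{proof}
The components of $K=\partial Y_f\cup\mathcal{T}_f$ are torus bundles over circles, so $K$ is thin. In $H_4(Y_f,K)$, the image of $[Y_f,\partial Y_f]$ is the sum of the images of the classes $[N_\varphi,\partial N_\varphi]$. Pair this identity with $A(x)\in H^4(Y_f,K;\F_p)$ and use naturality.
\end{proof}

\begin{mylem}\label{collapse}
Let $N$ be a connected $3$-manifold with empty or toral boundary, and $\varphi$ a diffeomorphism of $N$. Then $a(N,\varphi)=0$ in each of the following cases:
\begin{enumerate}
\item $x$ has rank at most $2$ on the fiber $N$;
\item $N$ is a circle bundle over a surface, and $\varphi$ maps fibers to fibers;
\item $\varphi$ has finite order, and all point stabilizers in $\langle\varphi\rangle$ have order prime to $p$.
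\end{enumerate}
\end{mylem}

\begin{proof}
In case (1), $x$ has rank at most $3$ on $N_\varphi$, and Lemma~\ref{relative} applies.

In the other two cases there is a map $q:N_\varphi\to B$ onto a $3$-dimensional polyhedron, whose fibers are circles and for which $\partial N_\varphi$ is a union of fibers. In case (2), $q$ is a circle bundle over the mapping torus of the base surface. In case (3), the suspension flow is a circle action, and $q$ is its orbit map onto $N/\langle\varphi\rangle$.

Let $h$ be the class of a generic fiber. Its centralizer has index at most $2$ in case (2), and it is central in case (3). By Lemma~\ref{rank}(2) and case (1), we may assume $x(h)=0$. In case (3), $h$ is freely homotopic to the $s$-th power of an orbit whose stabilizer has order $s$, and $s$ is prime to $p$. So in both cases $x$ vanishes on every fiber of $q$.

The Leray spectral sequence gives an exact sequence
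\[
0\to H^1(B;E)\to H^1(N_\varphi;E)\to H^0(B;R^1q_*E),
\]
and the stalks of $R^1q_*E$ are the first cohomology groups of the fibers. Hence $x=q^*y$ for some $y$. The components of $B_0=q(\partial N_\varphi)$ correspond to those of $\partial N_\varphi$. Over each of them $q^*$ is again injective on $H^1$, so $y$ and $x$ have the same rank there. Thus $B_0$ is thin for $y$, and $A(x)=q^*A(y)$. But $A(y)$ lies in $H^4(B,B_0;\F_p)=0$.
\end{proof}

\subsection{Irreducible $3$-manifolds}

We use the following standard results; see \cite[Ch.~1]{afw}.

\begin{enumerate}
\item[(G)] An irreducible $3$-manifold with empty or toral boundary can be cut along disjoint incompressible tori into Seifert fibered pieces and pieces whose interior is hyperbolic of finite volume. A minimal such collection of tori is unique up to isotopy.
\item[(S)] Suppose the base orbifold of a Seifert fibered manifold has negative Euler characteristic and is not a sphere with three cone points. Then every diffeomorphism is isotopic to one that maps fibers to fibers \cite{wald67}.
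\item[(H)] Every diffeomorphism of a finite volume hyperbolic $3$-manifold is isotopic to an isometry, and the isometry group is finite. This is Mostow-Prasad rigidity together with \cite{wald68,gmt}.
\end{enumerate}

\begin{mypro}\label{irreducible}
If $Y$ is irreducible, then $a(Y,f)=0$.
\end{mypro}

\begin{proof}
By (G), we may isotope $f$ to preserve the tori of the decomposition. By Lemma~\ref{cut}, it suffices to treat a single piece $N$ with its first return map $\varphi$. By Lemma~\ref{collapse}(1), we may assume that $x$ has rank at least $3$ on $N$.

Suppose $N$ is Seifert fibered. The centralizer of a regular fiber has index at most $2$. So by Lemma~\ref{rank}(2), the restriction of $x$ to $N$ factors through the fundamental group of the base orbifold. If this orbifold has nonnegative Euler characteristic or is a sphere with three cone points, then its group is generated by two elements or by involutions. That is impossible, since the rank is at least $3$ and $p$ is odd.

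By (S), we may therefore assume that $\varphi$ maps fibers to fibers. After a further isotopy, it permutes fibered solid torus neighborhoods of the exceptional fibers. Cut along their boundaries. The solid tori are covered by Lemma~\ref{collapse}(1), and their complement by Lemma~\ref{collapse}(2).

Suppose $N$ is hyperbolic. Identify $N$ with the complement of horoball neighborhoods of the cusps, chosen invariant under all isometries. By (H), we may assume that $\varphi$ is an isometry of finite order. If its order is prime to $p$, then Lemma~\ref{collapse}(3) applies.

Otherwise, let $\psi$ generate the unique subgroup of order $p$ in $\langle\varphi\rangle$. An orientation preserving isometry of a flat torus with a fixed point has order $1,2,3,4$ or $6$. An isometry of $N$ that fixes a boundary torus pointwise is the identity. Since $p\geq5$, the map $\psi$ has no fixed point on $\partial N$. Its fixed set is thus a possibly empty $\varphi$-invariant link in the interior of $N$. Cut along the boundary of an invariant tubular neighborhood of this link. The solid tori are covered by Lemma~\ref{collapse}(1). On their complement no point stabilizer contains $\psi$, so Lemma~\ref{collapse}(3) applies.
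\end{proof}

\subsection{Reducible $3$-manifolds}

A diffeomorphism need not preserve a system of reducing spheres, even up to isotopy. We therefore replace cutting by a bordism.

Write $Y=Y_1\#\cdots\#Y_r\#(\#^s\,\mathbb{S}^1\times\mathbb{S}^2)$, with each $Y_i$ irreducible. Build a $4$-manifold $W$ from a $4$-ball and the products $Y_i\times I$. Join each $Y_i\times\{1\}$ to the ball by a $1$-handle, and attach $s$ further $1$-handles to the ball. Then $W$ is a bordism from $\bigsqcup_iY_i$ to $Y$, with vertical boundary $\partial Y\times I$. It is obtained from $Y\times I$ by attaching handles of index $3$ and $4$, so $\pi_1(Y)\to\pi_1(W)$ is an isomorphism.

\begin{mylem}\label{extend}
Every diffeomorphism of $Y$ is isotopic to one that extends to a diffeomorphism of $W$ preserving $\bigsqcup_iY_i$ and the vertical boundary.
\end{mylem}

\begin{proof}
By \cite[\S3]{mccullough}, every orientation preserving diffeomorphism of $Y$ is isotopic to a composite of maps of four types. These are diffeomorphisms supported in one punctured summand, interchanges of diffeomorphic summands, spins of $\mathbb{S}^1\times\mathbb{S}^2$ summands, and slides. It suffices to extend each of them.

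A map of the first type gives a diffeomorphism of the unpunctured summand that is the identity on a ball. It extends over $Y_i\times I$ as a product, or over $\mathbb{S}^1\times\mathbb{D}^3$ by \cite{lp}, and over the rest of $W$ by the identity.

A map of one of the other types is obtained by moving the feet of $1$-handles of $W$. One foot travels around a loop for a slide. The two feet of a handle are exchanged for a spin, and the feet of two handles are exchanged for an interchange. The isotopy that moves the feet takes place in the upper boundary of the rest of $W$, and extends over a collar of that boundary. Its final map preserves the set of feet. Hence it extends over the handles, and over the products or balls attached to their other ends.
\end{proof}

We can now remove the irreducibility assumption.

\begin{mythm}\label{vanishing}
Let $Y$ be a compact connected oriented $3$-manifold with empty or toral boundary, and $f$ an orientation preserving diffeomorphism of $Y$. For every homomorphism $\rho:\pi_1(Y_f)\to G_{p,d}$ and every alternating $4$-form $A$ on $\F_p^d$,
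\[
\langle A(\bar\rho),[Y_f,\partial Y_f]\rangle=0 .
\]
\end{mythm}

\begin{proof}
By Lemma~\ref{extend}, we may assume that $f$ extends to a diffeomorphism $F$ of $W$. Let $f'$ be the restriction of $F$ to $Y'=\bigsqcup_iY_i$. The inclusion $Y_f\subset W_F$ is an isomorphism on fundamental groups, so $\rho$ extends to $W_F$.

Let $K\subset W_F$ be the mapping torus of the vertical boundary. Its components are homotopy equivalent to torus bundles over circles, so $K$ is thin. The $5$-manifold $W_F$ shows that $[Y_f,\partial Y_f]$ and $[Y'_{f'},\partial Y'_{f'}]$ have the same image in $H_4(W_F,K)$. Pairing with $A(\bar\rho)\in H^4(W_F,K;\F_p)$ gives $a(Y,f)=a(Y',f')$. The right side is zero by Prop.~\ref{irreducible}.
\end{proof}

\section{Inequivalent TQFTs with the same representations of motion groups}\label{motion}

In this section, we apply Thm.~\ref{vanishing} to the vector spaces of Sec.~\ref{basic}. It remains to identify the number in Lemma~\ref{holonomy} with the relative class.

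\begin{mylem}\label{identify}
In the setting of Lemma~\ref{holonomy}, we have $\omega_A(\tilde c,\zeta)=1$.
\end{mylem}

\begin{proof}
Let $\xi$ be the $E$-valued cocycle on $Y_f$ obtained by projecting $\tilde c$. Then
\[
\omega_A(\tilde c,\zeta)=\exp\big(2\pi i\,A_\xi(\zeta)/p\big).
\]
Choose $b$ so that $\xi'=\xi+\delta b$ is adapted to $\partial Y_f$. Join $\xi$ to $\xi'$ by a cocycle $\tilde\xi$ on $Y_f\times I$ as in \eqref{homotopy}. Evaluating $A_{\tilde\xi}$ on $\partial(\zeta\times I)$ gives
\[
A_\xi(\zeta)-A_{\xi'}(\zeta)=A_{\tilde\xi}(\partial\zeta\times I).
\]
The chain $\partial\zeta\times I$ is the image of $\sum_i\tau_i\times I\times I$. Each of its simplices has among its consecutive edges a copy of the loop $m$ and a copy of the loop $l$ of the same boundary torus. The values of $\tilde\xi$ on these two loops are dependent by Lemma~\ref{commute}, so the right side is zero. Hence $A_\xi(\zeta)=A_{\xi'}(\zeta)=\pm a(Y,f)$, which vanishes by Thm.~\ref{vanishing}.
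\end{proof}

\begin{mythm}\label{main}
Let $p\geq5$ be a prime, $d\geq28$, and $\omega$ any $U(1)$-valued $4$-cocycle on $G=G_{p,d}$. Consider the $(3+1)$-DW TQFTs of $G$ twisted by $\omega\omega_A$, where $A$ runs over the alternating $4$-forms on $\F_p^d$.
\begin{enumerate}
\item All of them have the same dimension reduction and the same label set.
\item Let $Y$ be a compact connected oriented $3$-manifold with empty or parameterized toral boundary, and with any finite set of marked points. There are isomorphisms
\[
V_{\omega\omega_A}(Y;\ell)\cong V_\omega(Y;\ell),
\]
one for each labeling $\ell$, that commute with the action of $\Diff(Y)$. In particular, the theories give isomorphic representations of the motion group of every labeled link in $\mathbb{S}^3$, and of the mapping class group of every closed oriented $3$-manifold.
\item For $\omega=1$, some $Z_{\omega_A}$ differs from the untwisted partition function. For every $\omega$ and every $d\geq31$, the theories have at least
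\[
p^{\,d(d^2-1)(d-30)/24}
\]
pairwise distinct partition functions on closed $4$-manifolds.
\end{enumerate}
\end{mythm}

\begin{proof}
Part (1) follows from Prop.~\ref{trivial}, which gives $(\omega\omega_A)_g=\omega_g$ and $\theta_{\omega\omega_A}=\theta_\omega$. Part (2) is Lemma~\ref{holonomy} for $\eta=\omega_A$. Its hypotheses hold by Prop.~\ref{trivial} and Lemma~\ref{identify}.

For (3), Prop.~\ref{nontrivial} gives at least $p^{r(d)}>1$ distinct classes $[\omega\omega_A]$. The trivial class forms an orbit of $\Aut(G)$ by itself, so the first claim follows from Prop.~\ref{partition}. Since $G$ is generated by $d$ elements, $|\Aut(G)|\leq|G|^d=p^{d(3d-3)}$. The classes therefore meet at least $p^{r(d)-d(3d-3)}$ orbits, and
\[
r(d)-d(3d-3)=\frac{d(d^2-1)(d-30)}{24}.
\]
Different orbits have different partition functions by Prop.~\ref{partition}.
\end{proof}

For example, each DW theory with gauge group $G_{p,31}$, of order $p^{90}$, belongs to a family of at least $p^{1240}$ inequivalent theories with the same statistics. The theories remain inequivalent after tensoring with invertible TQFTs. Indeed, they all take the value $1/|G|$ on simply connected closed $4$-manifolds. The partition function of an invertible oriented theory depends only on the Euler characteristic and the signature, so it is trivial once it is trivial on those manifolds.

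Thm.~\ref{main} concerns diffeomorphisms, and by part (3) its isomorphisms cannot in general commute with all $4$-dimensional bordisms. We have not treated excitations supported on graphs, whose boundary surfaces have higher genus. We also do not know the smallest gauge group for which loop statistics fails to determine the twist.

\end{document}
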